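\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Dic}{\mathrm{Dic}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uL}{\underline{L}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
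\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\emptyset}

\begin{document}
\title{Monomial Gelfand models for finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group has a model if the sum of its irreducible characters is a sum of characters induced from linear characters of subgroups. Marberg and Zhang determined which finite Coxeter groups have a perfect model, in which both the subgroups and their characters are tightly constrained. We remove all constraints and prove that a finite Coxeter group has a model if and only if it has no irreducible factor of type $\E_6$, $\E_7$, $\E_8$, $\F_4$, or $\sH_4$. Whenever a model exists, there is one induced from centralizers of perfect involutions. In type $\D_{2n}$ the model that we construct deforms to a Hecke algebra module with a canonical basis, and so gives a Gelfand $W$-graph in every even rank.
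\end{abstract}

\section{Introduction}

Let $G$ be a finite group and write $\Gamma_G := \sum_{\chi\in\Irr(G)}\chi$. A \defn{model} for $G$ is a set of pairs $(H,\lambda)$, each consisting of a subgroup and one of its linear characters, such that $\sum \Ind_H^G(\lambda)=\Gamma_G$. Thus $G$ has a model exactly when the multiplicity-free sum of its irreducible complex representations can be written with monomial matrices.

\begin{example}\label{irs-ex}
Let $f^\nu$ be the degree of the irreducible character $\chi^\nu$ of $S_n$. Inducing $1\boxtimes\sgn$ from $(S_2\wr S_k)\times S_{n-2k}$ gives the sum of the $\chi^\nu$ for which $\nu$ has $n-2k$ odd parts \cite{IRS}. These pairs therefore form a model for $S_n$. Taking degrees shows that the sum of $f^\nu$ over the partitions with $j$ odd parts counts the elements $x=x^{-1}\in S_n$ with $j$ fixed points.
\end{example}

Now let $(W,S)$ be a finite Coxeter system. Following Rains and Vazirani \cite{RV}, call $z\in W\rtimes\Aut(W,S)$ a \defn{perfect involution} if $z^2=(zr)^4=1$ for all reflections $r$. Marberg and Zhang \cite{MZ1} call a model for $W$ \defn{perfect} if for each of its pairs $(H,\lambda)$ there is a set $J\subseteq S$ such that
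\begin{enumerate}
\item[(i)] $H$ is the centralizer in $W_J=\langle J\rangle$ of a perfect involution of $(W_J,J)$, and
\item[(ii)] $\lambda$ extends to a linear character of $W_J$.
\end{enumerate}
We call a model \defn{semiperfect} if it is only required to satisfy (i). The interest of (i) is that these centralizers are quasiparabolic in the sense of \cite{RV}, so their permutation representations deform to modules for the Iwahori--Hecke algebra $\cH(W)$.

The main theorem of \cite{MZ2} states that $W$ has a perfect model if and only if all of its irreducible factors have type $\A_n$, $\B_n$, $\D_{2n+1}$, $\sH_3$, or $\mathsf{I}_2(n)$. By work of Baddeley \cite{Baddeley,BaddeleyThesis} and Vinroot \cite{Vinroot}, the same list classifies the groups with an \defn{involution model}, in which the subgroups are the centralizers of representatives of the classes of elements with $x^2=1$. Recently Zhang \cite{Zhang} classified the models of irreducible groups in which (ii) is kept but $H$ may be any quasiparabolic subgroup of $W_J$. This adds type $\D_{4r+2}$ to the list, while types $\D_{4r}$, $\E_6$, $\E_7$, $\E_8$, $\F_4$, and $\sH_4$ still have no such model. In both \cite{MZ2} and \cite{Zhang} the exceptional types are handled by computer.

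Each of these nonexistence results concerns a restricted family of pairs $(H,\lambda)$, and the restrictions matter: Caselli \cite{Caselli} has constructed a model in type $\D_{2n}$. Our main result settles the question with no hypothesis on $H$ or $\lambda$.

\begin{theorem}\label{main-thm}
The following are equivalent for a finite Coxeter group $W$:
\begin{enumerate}
\item[(a)] $W$ has a model.
\item[(b)] $W$ has a semiperfect model.
\item[(c)] No irreducible factor of $W$ has type $\E_6$, $\E_7$, $\E_8$, $\F_4$, or $\sH_4$.
\end{enumerate}
\end{theorem}

Given \cite{MZ2} and \cite{Caselli}, the new assertions are (a)$\Rightarrow$(c) and the case $\D_{2n}$ of (c)$\Rightarrow$(b). Comparing with the lists above shows that the earlier restrictions lose nothing outside type $\D_{2n}$.

\begin{corollary}
A finite Coxeter group with no factor of type $\D_{2n}$, $n\geq 2$, has a model if and only if it has a perfect model, if and only if it has an involution model.
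\end{corollary}

A $W$-graph \cite{KL} is a \defn{Gelfand $W$-graph} if its module becomes the multiplicity-free sum of all irreducible $\cH(W)$-modules after extending scalars. Such graphs exist abstractly by a theorem of Gyoja \cite{Gyoja}. Explicit ones, obtained from canonical bases of deformed models, are constructed in \cite{MZ1} for types $\A_n$, $\B_n$, and $\D_{2n+1}$, and in \cite{Zhang} for type $\D_{4r+2}$. Our second theorem includes the remaining classical type $\D_{4r}$.

\begin{theorem}\label{graph-thm}
Let $W$ have type $\D_n$ with $n\geq 4$ even. There is an $\cH(W)$-module that deforms a semiperfect model for $W$ and has a bar operator and a canonical basis. The action on this basis is given by a Gelfand $W$-graph with integer edge weights.
\end{theorem}

Our nonexistence proofs do not enumerate subgroups. We use the values of $\Gamma_W$ at one or two conjugacy classes to show that any model must involve a subgroup containing a particular element of order $12$ or $30$, on which $\lambda$ is constrained. Very few subgroups qualify. The outside facts that we need are standard: some lists of maximal subgroups and of small simple groups from the \textsc{Atlas} \cite{ATLAS}, the centralizers of regular elements \cite{Springer}, and the character table of $W(\E_6)$ \cite{Frame}.

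The general tools are collected in Section~\ref{prelim-sect}. Section~\ref{d-sect} treats type $\D$ and proves Theorem~\ref{graph-thm}. Section~\ref{e-sect} treats the five exceptional groups and completes the proof of Theorem~\ref{main-thm}. A character calculation for $\E_6$ is deferred to Appendix~\ref{app-sect}.

\section{Preliminaries}\label{prelim-sect}

\subsection{Monomial representations}

A representation of $G$ is \defn{monomial} if it is a direct sum of lines permuted by $G$. Equivalently, its character is a sum of characters $\Ind_H^G(\lambda)$ with $\lambda$ linear. We refer to the pairs $(H,\lambda)$ in a model, and also to their induced characters, as its \defn{terms}. A term may always be replaced by a conjugate, and it satisfies $[G:H]\leq\Gamma_G(1)$.

\begin{lemma}\label{mono-lem}
Let $M$ be a monomial representation of $G$.
\begin{enumerate}
\item[(a)] For any subgroup $L$, the fixed space $M^L$ is a monomial representation of $N_G(L)$.
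\item[(b)] If $t\in G$ has order $3$ and fixes no nonzero vector, then the normal closure of $t$ acts on $M$ through an abelian group.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of each $L$-orbit of lines has a fixed space of dimension at most one, and $N_G(L)$ permutes these spans. This proves (a). If $t$ moved a line spanned by $x$, then $x+tx+t^2x\neq0$ would be fixed. So in (b) all conjugates of $t$ act diagonally.
\end{proof}

Applying part (a) to a normal subgroup gives the following.

\begin{corollary}\label{quot-cor}
If $G$ has a model then so does every quotient of $G$.
\end{corollary}

Suppose $G$ has a unique central involution $z$. A character is \defn{even} or \defn{odd} if $z$ acts as $1$ or $-1$, respectively. Any term $(H,\lambda)$ with $z\notin H$ can be replaced by the two extensions of $\lambda$ to $H\times\langle z\rangle$. We may therefore assume that every term contains $z$. The odd terms are then those with $\lambda(z)=-1$. They satisfy $z\notin[H,H]$, and their sum takes the value $\frac12(\Gamma_G(g)-\Gamma_G(zg))$ at $g$.

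\subsection{Square roots}

All irreducible representations of a finite Coxeter group are realizable over $\RR$, and those of a Weyl group are realizable over $\QQ$ \cite{GP}. If $G$ is a quotient of a finite Coxeter group, then the Frobenius--Schur theorem gives
\begin{equation}\label{fs-eq}
\Gamma_G(g)=|\{x\in G: x^2=g\}|.
\end{equation}
The values of $\Gamma_W(1)$ in types $\E_6$, $\E_7$, $\E_8$ are $892$, $10208$, $199952$. We use two consequences of \eqref{fs-eq}. If $t$ has order $3$ and $y\in C_G(t)$ has $y^2=1$, then
\begin{equation}\label{root-eq}
\Gamma_G(ty)=|\{x\in C_G(t):x^2=y\}|.
\end{equation}

\begin{lemma}\label{15-lem}
Suppose $W$ has a unique central involution $z$, and $g\in W$ is an element of order $15$ with $C_W(g)=\langle zg\rangle$. If $W$ has a model, then it has one with an odd term $(H,\lambda)$ such that $zg\in H$.
\end{lemma}

\begin{proof}
Square roots of $g$ and $zg$ lie in the cyclic group $C_W(g)$ of order $30$, so $\Gamma_W(g)=2$ and $\Gamma_W(zg)=0$. Hence some odd term is nonzero at $g$, and its subgroup contains a conjugate of $g$.
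\end{proof}

\subsection{A parity obstruction}

\begin{lemma}\label{parity-lem}
Let $t\in G$ have order $3$, and let $Q\subseteq C_G(t)$ be a quaternion group of order $8$ with involution $z$. Suppose $\frac14(\Gamma_G(t)-\Gamma_G(tz))$ is an odd integer. Then every model for $G$ has a term which, after conjugation, satisfies $tq\in H$ and $\lambda(z)=-1$ for some $q\in Q$ of order $4$.
\end{lemma}

Note that $c=tq$ has order $12$, with $c^4=t$ and $c^6=z$.

\begin{proof}
Put $d(\pi)=\frac14(\pi(t)-\pi(tz))$ and let $\zeta=e^{2\pi i/3}$. By Mackey's formula, each term restricts to $\langle t\rangle\times Q$ as a sum of characters $\pi$ induced from pairs $(K,\mu)$, each of which is the restriction of a conjugate of $(H,\lambda)$. If $t\notin K$ then $d(\pi)=0$. Otherwise $K=\langle t\rangle\times K_0$ with $K_0\subseteq Q$, and
\[
d(\pi)=\begin{cases}2\mu(t)&\text{if }K_0=1,\\ \frac14[Q:K_0]\,(1-\mu(z))\,\mu(t)&\text{if }z\in K_0.\end{cases}
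\]
Since $\mu(z)=1$ when $K_0=Q$, this lies in $2\ZZ[\zeta]$ unless $|K_0|=4$ and $\mu(z)=-1$. That case must occur, as $d(\Gamma_G)\notin2\ZZ[\zeta]$.
\end{proof}

\section{Model construction in type D}\label{d-sect}

Throughout this section $n=2m\geq4$ and $W=A\rtimes S_n$ has type $\D_n$, where $A$ is the group of even sign changes of $\RR^n$. The simple generators are the transpositions $s_1,\dots,s_{n-1}$ together with $s_{-1}$, and $\diamond$ is the diagram automorphism exchanging $s_1$ and $s_{-1}$. The elements $w:=s_1s_3\cdots s_{n-1}$ and $w^\diamond$ are perfect involutions \cite[\S5.1]{MZ2}.

\subsection{Degenerate characters in type D}

The irreducible characters of $W$ are the $\chi^{\{\lambda,\mu\}}$, for unordered pairs of distinct partitions of total size $n$, and the \defn{degenerate} characters $\chi^{[\nu,\pm]}$ for $\nu\vdash m$. The automorphism $\diamond$ exchanges $\chi^{[\nu,+]}$ and $\chi^{[\nu,-]}$.

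Let $\beta$ be the character of $A$ that multiplies the signs in the odd positions. Its stabilizer in $S_n$ is $Y=(S_m\times S_m)\rtimes\langle w\rangle$, where the two factors permute the odd and the even positions. For a representation $M$ of $W$, let $\tau(M)$ be the trace of $w$ on the $\beta$-eigenspace $M_\beta$. By Clifford theory, $M_\beta$ is zero or induced from $S_m\times S_m$ when $M$ affords $\chi^{\{\lambda,\mu\}}$. For the characters $\chi^{[\nu,\pm]}$ it is one of the two extensions of $\chi^\nu\boxtimes\chi^\nu$ to $Y$. With the labels of \cite[\S5.3]{MZ2}, this gives
\begin{equation}\label{tau-eq}
\tau(\chi^{\{\lambda,\mu\}})=0\qquad\text{and}\qquad\tau(\chi^{[\nu,\pm]})=\pm f^\nu.
\end{equation}

Let $d_i\in A$ negate coordinates $2i-1$ and $2i$. The centralizer of $s_1s_3\cdots s_{2k-1}$ in $W(\D_{2k})$ is $C_k=\langle d_1,\dots,d_k\rangle\rtimes(S_2\wr S_k)$. For $0\leq k\leq m$ define
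\[\pi_k:=\Ind_{C_k\times S_{n-2k}}^W(1\boxtimes\sgn).\]
These pairs satisfy (i) and (ii). By \cite[Prop.~5.7(d)]{MZ2} there are signs $\epsilon_\nu$ such that
\begin{equation}\label{pik-eq}
\pi_k=\sum_{\lambda\cup\mu\text{ has }n-2k\text{ odd parts}}\chi^{\{\lambda,\mu\}}+\sum_{\nu\text{ has }m-k\text{ odd parts}}\chi^{[\nu,\epsilon_\nu]}.
\end{equation}

We will use one observation twice. Suppose $K=(A\cap K)\rtimes P$ with $P\subseteq S_n$, and $\lambda:K\to\{\pm1\}$ is a character. Then $\Ind_K^{AP}(\lambda)$ has a basis of $A$-eigenvectors $b_\xi=\sum_{a\in A}\xi(a)\,a\otimes1$, indexed by the characters $\xi$ of $A$ that agree with $\lambda$ on $A\cap K$, and
\begin{equation}\label{eig-eq}
p\cdot b_\xi=\lambda(p)\,b_{p\xi}\qquad\text{for }p\in P.
\end{equation}
The next lemma is also recorded in \cite[\S2.4]{Zhang}. We include a direct proof.

\begin{lemma}\label{sign-lem}
Every sign in \eqref{pik-eq} is $\epsilon_\nu=(-1)^m$.
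\end{lemma}

\begin{proof}
By \eqref{eig-eq}, the $\beta$-eigenspace of $\pi_k$ is a sum of lines indexed by the matchings on $\{1,\dots,n\}$ with $k$ edges, each joining two numbers of the same parity. Such a matching is fixed by $w$ when its even half is the image of its odd half. This forces $k$ to be even, and the fixed matchings correspond to the elements $x=x^{-1}\in S_m$ with $m-k$ fixed points. On each fixed line, $w$ acts by its sign on the unmatched points, which is $(-1)^{m-k}=(-1)^m$. By Example~\ref{irs-ex}, $\tau(\pi_k)=(-1)^m\sum f^\nu$, where the sum is over the $\nu$ in \eqref{pik-eq}. Now compare with \eqref{tau-eq}.
\end{proof}

\subsection{Semiperfect models in type D}

The group $C_m=C_W(w)$ permutes the roots $\alpha_i=e_{2i}-e_{2i-1}$ up to sign. Define $\theta:C_m\to\{\pm1\}$ by letting $g$ act on the polynomial $\alpha_1\alpha_2\cdots\alpha_m$ as the scalar $\theta(g)$. Then $\theta(d_i)=\theta(s_{2i-1})=-1$, and $\theta$ is trivial on the diagonal subgroup $\Delta S_m\subset S_m\times S_m$. It does not extend to $W$, because both linear characters of $W$ are trivial on $d_i$.

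\begin{lemma}\label{theta-lem}
One has $\Ind_{C_m}^W(\theta)=\sum_{\nu\vdash m}\chi^{[\nu,\epsilon]}$ with $\epsilon=(-1)^m$.
\end{lemma}

\begin{proof}
Let $M$ be the induced representation. The characters of $A$ with value $-1$ on every $d_i$ are all conjugate to $\beta$, so each constituent of $M$ has a nonzero $\beta$-eigenspace. By \eqref{eig-eq}, $M_\beta$ is a sum of lines indexed by the perfect matchings from odd to even numbers, and is induced from the restriction of $\theta$ to $\Delta S_m\times\langle w\rangle$. Thus $M_\beta$ is the regular representation $\bigoplus_\nu\chi^\nu\boxtimes\chi^\nu$ of $S_m\times S_m$, with $w$ acting as $(-1)^m$ times inversion on $S_m$. So $M$ consists of one of the characters $\chi^{[\nu,\pm]}$ for each $\nu$, and $\tau(M)=(-1)^m\sum_\nu f^\nu$. The signs are determined by \eqref{tau-eq}.
\end{proof}

Equation \eqref{pik-eq} and the last two lemmas prove the following.

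\begin{theorem}\label{d-thm}
One has $\pi_0+\pi_1+\dots+\pi_m+\Ind_{C_W(w^\diamond)}^W(\theta\circ\diamond)=\Gamma_W$. Hence $W$ has a semiperfect model.
\end{theorem}

For $n=4$ the degrees of the terms are $8+24+6+6=44$. Separating off one character from each degenerate pair is also a feature of Caselli's model \cite{Caselli,CF}, which is based on the elements with $x^2=\pm1$ in $W(\B_n)$ and so uses different subgroups. The kernel of a closely related sign character of $C_m$ appears in \cite{Zhang}.

\subsection{Gelfand $W$-graphs in type D}

Let $\cH=\cH(W)$ be the Hecke algebra over $\ZZ[v,v^{-1}]$, with standard basis $\{H_x\}$ and relations $(H_s-v)(H_s+v^{-1})=0$. Its bar involution has $\overline v=v^{-1}$ and $\overline{H_s}=H_s^{-1}$. Let $\cK$ be the conjugacy class of $w$, and write $\alpha_s$ for the simple root of $s\in S$. For $x\in\cK$ one has $\ell(sxs)=\ell(x)\pm2$ unless $sxs=x$, in which case $x\alpha_s=\pm\alpha_s$. On the free module $\cL$ with basis $\{L_x:x\in\cK\}$ define
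\begin{equation}\label{action-eq}
H_sL_x=\begin{cases}
L_{sxs}&\text{if }\ell(sxs)>\ell(x),\\
L_{sxs}+(v-v^{-1})L_x&\text{if }\ell(sxs)<\ell(x),\\
vL_x&\text{if }x\alpha_s=\alpha_s,\\
-v^{-1}L_x&\text{if }x\alpha_s=-\alpha_s.
\end{cases}
\end{equation}
The sign rule is modeled on the one in \cite{APR} for $S_n$. The arguments below adapt those of \cite{Marberg}, where the last two cases of \eqref{action-eq} carry the same scalar.

\begin{lemma}\label{module-lem}
Formula \eqref{action-eq} makes $\cL$ an $\cH$-module, which at $v=1$ affords $\Ind_{C_m}^W(\theta)$.
\end{lemma}

\begin{proof}
If both of the last two scalars are replaced by $v$, or both by $-v^{-1}$, then \eqref{action-eq} defines a module by \cite[Thms.~4.6 and 7.1]{RV}. The quadratic relations follow. We check the braid relation for $s,t\in S$ on the span of one $\langle s,t\rangle$-orbit $O\subseteq\cK$.

Suppose $st=ts$. If $s$ or $t$ commutes with an element of $O$, then the corresponding generator acts on the whole span as a scalar. Otherwise the last two cases of \eqref{action-eq} do not occur, and \cite{RV} applies. Suppose instead that $\langle s,t\rangle\cong S_3$. Then all pairs $(x,r)\in O\times\{s,t\}$ with $xr=rx$ are conjugate under $\langle s,t\rangle$. So only one of the last two cases occurs, and \cite{RV} applies again.

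Each $x\in\cK$ negates exactly $m$ positive roots; let $p_x$ be their product. Since $s$ permutes the positive roots other than $\alpha_s$, the map $L_x\mapsto p_x$ is $W$-equivariant at $v=1$. Therefore $C_m$ acts on $L_w$ by $\theta$.
\end{proof}

\begin{lemma}\label{bar-lem}
The antilinear map with $\overline{L_x}:=(-v)^{-m}H_x^{-1}L_x$ is an involution satisfying $\overline{hL}=\overline h\,\overline L$ for $h\in\cH$ and $L\in\cL$. There is a unique basis $\{\uL_x\}$ with
\[\overline{\uL_x}=\uL_x\in L_x+\textstyle\sum_{\ell(y)<\ell(x)}v^{-1}\ZZ[v^{-1}]L_y.\]
\end{lemma}

\begin{proof}
If $\ell(sxs)>\ell(x)$ then $H_{sxs}=H_sH_xH_s$, so $\overline{L_{sxs}}=H_s^{-1}\overline{L_x}$. Together with the quadratic relation, this gives $\overline{H_sL_x}=H_s^{-1}\overline{L_x}$ whenever $sxs\neq x$. If $sxs=x$ then the same identity holds because $H_s$ commutes with $H_x$ and acts on $L_x$ by $v$ or $-v^{-1}$.

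We have $\overline{L_w}=L_w$, and every other $x\in\cK$ has $\ell(sxs)<\ell(x)$ for some $s$ \cite[Cor.~2.10]{RV}. So $L_w$ generates $\cL$ and the map is an involution. Induction on length shows that $\overline{L_x}-L_x$ involves only $L_y$ with $\ell(y)<\ell(x)$. The usual argument of \cite{KL} now produces the basis.
\end{proof}

Let $\mu(y,x)$ be the coefficient of $v^{-1}L_y$ in $\uL_x$. Let $I(x)$ be the set of $s\in S$ with $\ell(sxs)>\ell(x)$ or $x\alpha_s=-\alpha_s$. The next result says that these data form a $W$-graph.

\begin{proposition}\label{graph-prop}
If $s\notin I(x)$ then $H_s\uL_x=v\uL_x$. If $s\in I(x)$ then
\[H_s\uL_x=-v^{-1}\uL_x+\sum_{y\,:\,s\notin I(y)}\bigl(\mu(x,y)+\mu(y,x)\bigr)\uL_y.\]
\end{proposition}

\begin{proof}
Let $\Lambda=\sum_yv^{-1}\ZZ[v^{-1}]L_y$. A bar invariant element congruent modulo $\Lambda$ to $\sum a_yL_y$, with $a_y\in\ZZ$, is equal to $\sum a_y\uL_y$. Both $H_s-v$ and $H_s+v^{-1}$ are bar invariant.

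Suppose $s\notin I(x)$. Reducing modulo $\Lambda$ with \eqref{action-eq} gives
\[e:=(H_s-v)\uL_x=\sum_{y\,:\,s\in I(y)}a_y\uL_y\qquad\text{where }a_y=\delta_{y,sxs}-\mu(y,x).\]
Assume $y$ has maximal length with $a_y\neq0$, so that $a_y$ is the coefficient of $L_y$ in $e$. We use the fact that $e$ is in the image of $H_s-v$. If $\ell(sys)>\ell(y)$, then the coefficient of $L_y$ is $-v$ times that of $L_{sys}$, which is zero. If $y\alpha_s=-\alpha_s$, then the coefficient is divisible by $v+v^{-1}$. Both are impossible for a nonzero integer. Hence $e=0$, and $\mu(y,x)=\delta_{y,sxs}$ whenever $s\in I(y)\setminus I(x)$.

If $s\in I(x)$, then the same reduction gives $(H_s+v^{-1})\uL_x=\sum_{s\notin I(y)}(\delta_{y,sxs}+\mu(y,x))\uL_y$. Here $\delta_{y,sxs}=\mu(x,y)$ by the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph-thm}]
To any pair satisfying (i) and (ii), \cite[\S3]{MZ1} attaches an $\cH$-module that deforms the induced representation and has a bar operator, a canonical basis, and an integral $W$-graph. Take the direct sum of these modules for $\pi_0,\dots,\pi_m$ and the twist of $\cL$ by $\diamond$. At $v=1$ its character is $\Gamma_W$ by Theorem~\ref{d-thm}. By Tits' deformation theorem \cite{GP}, over $\QQ(v)$ it contains each irreducible module exactly once.
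\end{proof}

\section{Model classification for exceptional groups}\label{e-sect}

We now show that the five remaining groups have no models. For unit quaternions $l$ and $r$, write $[l,r]$ for the rotation $x\mapsto lxr^{-1}$ of $\RR^4$. We use the standard quaternionic descriptions of $W(\F_4)$ and $W(\sH_4)$ \cite[Ch.~4]{CS}, in which $Q_8\subset 2T\subset 2I$ are the quaternion, binary tetrahedral, and binary icosahedral groups.

\subsection{Type $\F_4$}

The group $F=W(\F_4)$ has order $1152$ and center generated by $z=-1$. It has an extraspecial normal subgroup $E=[Q_8,Q_8]$ of order $32$ with $F/E\cong S_3\times S_3$; here and below the brackets applied to two groups of quaternions denote the set of all $[l,r]$. The six cyclic subgroups of order $4$ in $E$ are conjugate in $F$.

Let $t=[\varrho,1]$ with $\varrho\in2T$ of order $3$, and let $q=[1,i]$. Then $C_F(t)=\langle t\rangle\times[1,2T]$, and every element of order $12$ is conjugate to $tq$. If $X$ is the reflection character, then the odd irreducible characters are the products $X\rho$ with $\rho\in\Irr(S_3\times S_3)$. As $X(t)=-2$ and $t$ maps to a pair of $3$-cycles, there are four of degree $4$, four of degree $8$, and one of degree $16$, with respective values $-2$, $2$, and $-2$ at $t$.

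\begin{lemma}\label{f4-lem}
\begin{enumerate}
\item[(a)] If $H\subseteq F$ contains an element of order $12$ and $H\cap E$ is abelian, then $|H|\leq24$. The second hypothesis holds whenever $z\notin[H,H]$.
\item[(b)] No nonzero monomial character of $F$ is a sum of odd irreducible characters of degree $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $tq\in H$. The group $E/\langle z\rangle$ is the direct sum of the images of $[Q_8,1]$ and $[1,Q_8]$, on which $t$ acts irreducibly and trivially, respectively. So an abelian $t$-stable subgroup of $E$ containing $q$ is equal to $\langle q\rangle$. Thus $H\cap E=\langle q\rangle$, and $H$ lies in $N_F(\langle q\rangle)$, which contains $E$ with index $6$. This proves (a), whose last sentence holds since $[E,E]=\langle z\rangle$.

In a representation as in (b), $t$ fixes no nonzero vector. Its normal closure contains $[2T,1]$, whose commutator subgroup contains $z$. This contradicts Lemma~\ref{mono-lem}(b).
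\end{proof}

\begin{proposition}\label{f4-prop}
The group $W(\F_4)$ has no model.
\end{proposition}

\begin{proof}
By \eqref{root-eq}, $\Gamma_F(t)=2$ and $\Gamma_F(tz)=6$. So by Lemma~\ref{parity-lem}, any model has an odd term $\pi=\Ind_H^F(\lambda)$ such that $H$ contains $t$ and an element of order $4$ in $[1,Q_8]$. Since $\pi(1)\leq64$, Lemma~\ref{f4-lem}(a) gives $|H|=24$ and $\pi(1)=48$. A cyclic subgroup of order $12$ has index $2$ in $H$, so $\langle t\rangle$ is normal. It is not central, for otherwise $H$ would contain $[1,Q_8]$. Hence $\lambda(t)=1$ and $\pi(t)=|N_F(\langle t\rangle)|/24=6$.

Suppose $\pi$ has $a$, $b$, and $e$ constituents of degrees $4$, $8$, and $16$. Then $a+2b+4e=12$ and $b-a-e=3$, so $b+e=5$. The other odd terms can therefore involve only the characters of degree $4$, which are not in $\pi$. This contradicts Lemma~\ref{f4-lem}(b).
\end{proof}

\subsection{Type $\sH_4$}

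In $W=W(\sH_4)$ the rotation subgroup is $W_0=[2I,2I]$, and every other element exchanges the two factors. The faithful irreducible characters of $2I$ are $\psi_2,\psi_2',\psi_4,\psi_6$, indexed by degree. The odd irreducible characters of $W$ are the $\Ind_{W_0}^W(\psi\boxtimes\psi')$ for $\psi\neq\psi'$ in this list, and the two extensions of each $\psi\boxtimes\psi$.

Fix $u,t\in2I$ of orders $5$ and $3$. The normalizers of $\langle u\rangle$ and $\langle t\rangle$ are the dicyclic groups $\Dic_5$ and $\Dic_3$, of orders $20$ and $12$. Restricting $\psi_2$, $\psi'_2$, $\psi_4=S^3\psi_2$, and $\psi_6=S^5\psi_2$ shows that their odd irreducible characters induce to $2I$ as follows:
\begin{equation}\label{dic-eq}
\begin{array}{c|c|c}
&\text{degree }1&\text{degree }2\\\hline
\Dic_5&\psi_6&\psi_2+\psi_4+\psi_6\ \text{ or }\ \psi_2'+\psi_4+\psi_6\\
\Dic_3&\psi_4+\psi_6&\psi_2+\psi_2'+\psi_4+2\psi_6
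\end{array}
\end{equation}

\begin{proposition}\label{h4-prop}
The group $W(\sH_4)$ has no model.
\end{proposition}

\begin{proof}
The element $[u,t]$ has order $15$ and a cyclic centralizer of order $30$. By Lemma~\ref{15-lem}, we may assume that a model has an odd term $\pi=\Ind_H^W(\lambda)$ with $[u,1],[1,t]\in H$. The groups $\{l:[l,1]\in H\}$ and $\{r:[1,r]\in H\}$ contain $-1$ but not $Q_8$. So the first is $\langle-u\rangle$ or $\Dic_5$ and the second is $\langle-t\rangle$ or $\Dic_3$. They are not isomorphic, so $H\subseteq W_0$. Since $H$ normalizes both, it lies in $K=[\Dic_5,\Dic_3]$.

Let $\alpha\boxtimes\beta$ be an irreducible constituent of $\Ind_H^K(\lambda)$. By \eqref{dic-eq}, its induction to $W_0$ contains $\psi_6\boxtimes(\psi_4+\psi_6)$. As $\pi$ is multiplicity-free, there is only one such constituent. Moreover $\alpha$ is linear, since otherwise $\psi_4\boxtimes\psi_6$ would also occur, and $\beta$ is linear, since otherwise $\psi_6\boxtimes\psi_6$ would occur twice. So $\pi$ is precisely the sum of the three irreducible characters lying over $\psi_6\boxtimes\psi_4$ or $\psi_6\boxtimes\psi_6$.

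Let $M$ afford the term that contains $\Ind_{W_0}^W(\psi_6\boxtimes\psi_2)$. This odd term is different from $\pi$. Among the faithful irreducible representations of $2I$, only $\psi_6$ has nonzero $u$-fixed vectors. Hence the fixed space of $[u,1]$ in $M$ is a nonzero representation of $[1,2I]$ whose constituents are $\psi_2$ or $\psi_2'$. It is monomial by Lemma~\ref{mono-lem}(a), and $t$ fixes none of its nonzero vectors. Since $2I$ is the normal closure of $t$, this contradicts Lemma~\ref{mono-lem}(b).
\end{proof}

\subsection{Type $\E_6$}\label{e6-sect}

Let $W=W(\E_6)$, of order $51840$, with reflection representation $V$. By \cite[p.~26]{ATLAS}, every subgroup other than $W$ and $[W,W]$ is conjugate to a subgroup of one of
\[W(\D_5),\qquad W(\A_5+\A_1),\qquad F,\qquad P,\qquad N,\]
where the last three are as follows.
\begin{itemize}
\item $F\cong W(\F_4)$ is the stabilizer of a subsystem of type $\D_4$. It is the centralizer of the involution that acts as $-1$ on the span of this subsystem and as $1$ on its complement.
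\item $P\cong S_3\wr S_3$ is the stabilizer of a subsystem of type $3\A_2$. The top group acts on $V=V_1\oplus V_2\oplus V_3$ by permuting the summands and multiplying by the sign. We write $\sigma$ for its $3$-cycle and $z$ for its transposition $(1\,2)$. The centralizer of $z$ is conjugate to $F$.
\item $N=N_W(\langle t\rangle)$, where $t=(a,a,a)\in P$ for a $3$-cycle $a$. One has $N=R\rtimes\GL_2(3)$ and $C_W(t)=R\rtimes\SL_2(3)$, with $R$ extraspecial of order $27$ and exponent $3$.
\end{itemize}
The Sylow subgroup $U=\langle a\rangle\wr\langle\sigma\rangle$ has only one subgroup isomorphic to $R$, so
\begin{equation}\label{R-eq}
R=\langle\sigma\rangle\cdot\{(a^i,a^j,a^k):i+j+k\equiv0\bmod3\}.
\end{equation}
The involution $z$ inverts $R/\langle t\rangle$, so we may take it to be $-1\in\GL_2(3)$. The group $C_W(t)$ has $9$ involutions, namely the $R$-conjugates of $z$, and $6$ square roots of $z$. So \eqref{root-eq} gives
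\begin{equation}\label{e6-parity-eq}
\tfrac14\bigl(\Gamma_W(t)-\Gamma_W(tz)\bigr)=\tfrac14(10-6)=1.
\end{equation}

\begin{lemma}\label{N-lem}
Let $\lambda$ be a linear character of $H\subseteq N$. Then either $H$ is conjugate in $W$ to a subgroup of $P$ or $F$, or $R\subseteq\ker\lambda$.
\end{lemma}

\begin{proof}
If the image of $H$ in $\GL_2(3)$ is reducible, then $H$ is conjugate to a subgroup of $N_N(U)$. This group has order $324$, so it equals $N_P(U)$. If the image is irreducible then it contains $-1$, and after conjugation $z\in H$. Irreducibility also forces $R\subseteq H$ or $H\cap R\subseteq\langle t\rangle$. In the first case $R=[R,z]\subseteq[H,H]$. In the second case $z$ is the only involution in the normal subgroup $(H\cap R)\times\langle z\rangle$, so $H\subseteq C_W(z)$.
\end{proof}

\begin{lemma}\label{e6-lem}
Suppose $H\subseteq W$ contains an element $c$ of order $12$ such that $c^4$ fixes no nonzero vector in $V$, and $\lambda$ is a linear character of $H$ with $\lambda(c^6)=-1$. Then either $|H|\leq24$, or after conjugation $R\subseteq\ker\lambda\subseteq H\subseteq N$ and $H/R$ is cyclic of order $4$ or $8$. In particular $|H|\leq216$.
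\end{lemma}

\begin{proof}
As $\lambda(c^3)$ has order $4$, $H$ is not $W$ or $[W,W]$. The groups $W(\D_5)$ and $W(\A_5+\A_1)$ each stabilize a real line, so they contain no conjugate of $c$. Neither does $P$: an element of order $3$ in $P$ that commutes with an element of order $4$ lies in a single factor of the base group, and so has fixed vectors.

If $H$ is conjugate to a subgroup of $F$, then $|H|\leq24$ by Lemma~\ref{f4-lem}(a). Otherwise, by Lemma~\ref{N-lem}, we may assume $R\subseteq\ker\lambda\subseteq H\subseteq N$. Then $H/R$ is a subgroup of $\GL_2(3)$ with an element of order $4$, and $-1$ is not in its commutator subgroup. The only such subgroups are cyclic of order $4$ or $8$.
\end{proof}

The second alternative does give a multiplicity-free character, so a further argument is needed. Using Frame's names \cite{Frame} for the irreducible characters, which we recall in Appendix~\ref{app-sect}, define
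\[\Psi:=20_p+60_s-6_p-20_s-60_p.\]

\begin{lemma}\label{tech-lem}
Let $\lambda$ be a linear character of $H\subseteq W$ and let $\pi=\Ind_H^W(\lambda)$.
\begin{enumerate}
\item[(a)] Both $30_p$ and $90_s$ have nonzero $R$-fixed vectors that are negated by $z$.
\item[(b)] If $R\subseteq\ker\lambda\subseteq H\subseteq N$ then $\langle\pi,\Psi\rangle=0$.
\item[(c)] If $\pi$ contains neither $30_p$ nor $90_s$ then $\langle\pi,\Psi\rangle\geq0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-sect}.

\begin{proposition}\label{e6-prop}
The group $W(\E_6)$ has no model.
\end{proposition}

\begin{proof}
By \eqref{e6-parity-eq} and Lemma~\ref{parity-lem}, any model has a term $\pi=\Ind_H^W(\lambda)$ as in Lemma~\ref{e6-lem}. Since $|H|\geq51840/892>24$, we may regard $\lambda$ as a faithful character of the cyclic $2$-group $H/R$, whose involution is the image of $z$. The vectors in Lemma~\ref{tech-lem}(a) form nonzero rational representations of $H/R$ on which $z$ acts as $-1$. Such a representation contains every faithful linear character. So $\pi$ contains both $30_p$ and $90_s$, and no other term contains either. Parts (b) and (c) of Lemma~\ref{tech-lem} now give $\langle\Gamma_W,\Psi\rangle\geq0$. But $\langle\Gamma_W,\Psi\rangle=2-3=-1$.
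\end{proof}

\subsection{Type $\E_7$}

\begin{proposition}\label{e7-prop}
The group $W(\E_7)$ has no model.
\end{proposition}

\begin{proof}
We have $W(\E_7)=G\times\{\pm1\}$, where $G\cong\Sp_6(2)$ is the rotation subgroup. By Corollary~\ref{quot-cor} it suffices to show that $G$ has no model. Take $t,z\in W(\E_6)$ as in Section~\ref{e6-sect}. The fixed space of $t$ in $\RR^7$ is a line with stabilizer $\pm W(\E_6)$, so $C_G(t)=R\rtimes\SL_2(3)$. Thus \eqref{e6-parity-eq} also holds for $G$. By Lemma~\ref{parity-lem}, any model has a term $(H,\lambda)$ with $c=tq\in H$ and $\lambda(z)=-1$. In particular the order of $\lambda$ is divisible by $4$, and
\[|H|\geq1451520/5104>284.\]
By \cite[p.~46]{ATLAS}, the maximal subgroups of $G$ are $\mathrm{L}_2(8){:}3$, $\mathrm{U}_3(3){:}2$, and the stabilizers of the root subsystems of types $\A_7$, $\D_6+\A_1$, $7\A_1$, $\A_5+\A_2$, $\E_6$, and $\D_4+3\A_1$. We show that none of them contains $H$.
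\begin{itemize}
\item The group $\mathrm{L}_2(8){:}3$ has no elements of order $4$.
\item By \cite[p.~14]{ATLAS}, the subgroups of $\mathrm{U}_3(3){:}2$ of order greater than $284$ are the group itself, $\mathrm{U}_3(3)$, $\mathrm{PGL}_2(7)$, and $3^{1+2}{:}8{:}2$, in which $8{:}2$ is semidihedral. All of their linear characters have order at most $2$.
\item In the stabilizers of $\A_7$, $\D_6+\A_1$, and $7\A_1$, every element of order $3$ has a fixed space of dimension at least $3$, unlike $t$.
\item In the stabilizer $S_6\times S_3$ of $\A_5+\A_2$, an element of order $3$ with a one-dimensional fixed space has a centralizer of order $54$, which cannot contain $q$.
\item The stabilizer of $\E_6$ is isomorphic to $W(\E_6)$ via $x\mapsto\det(x)x$, and Lemma~\ref{e6-lem} gives $|H|\leq216$.
\end{itemize}
Finally, suppose $H$ stabilizes a subsystem of type $\D_4+3\A_1$. Restriction to the span of $\D_4$ maps its stabilizer in $G$ to $W(\F_4)$ by a homomorphism $\rho$, whose kernel $B=G\cap W(3\A_1)$ has order $4$. The four primitive twelfth roots of unity are eigenvalues of $c$, and they must occur on this span. So $\rho(c)$ has order $12$. As $z$ negates only a four-dimensional space, it is the central involution of $W(\D_4)$. View $E$ as a subgroup of $W(\D_4)$. Then $\rho^{-1}(E)=E\times B$ has commutator subgroup $\langle z\rangle$. Since $z\notin[H,H]$, the group $\rho(H)\cap E$ is abelian. Lemma~\ref{f4-lem}(a) gives $|H|\leq4\cdot24$, a contradiction.
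\end{proof}

\subsection{Type $\E_8$}

Let $c$ be a Coxeter element of $W=W(\E_8)$. It has order $30$ and acts irreducibly on the rational reflection representation $V=\QQ^8$. Put $z=c^{15}=-1$, $t=c^{10}$, and $u=c^6$. All powers of $c$ are regular, and Springer's theory \cite{Springer} gives
\[C_W(c^2)=\langle c\rangle,\qquad C_W(t)=\langle t\rangle\times\Sp_4(3),\qquad C_W(u)=\langle u\rangle\times\SL_2(5).\]
In each case $z$ is the only central involution.

\begin{lemma}\label{e8-lem}
If $c\in H\subseteq W$ and $z\notin[H,H]$, then $\langle c\rangle$ is normal in $H$.
\end{lemma}

\begin{proof}
Let $K$ be a normal subgroup of $H$. The $K$-isotypic components of $V$ are permuted transitively by $\langle c\rangle/\langle z\rangle$. Their number divides both $15$ and $8$, so $V$ is isotypic. Hence the complex irreducible constituents of $V|_K$ are faithful and form one Galois orbit, and their degree times their number divides $8$.

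If $K$ is abelian, it follows that $K$ is cyclic and $|\Aut(K)|$ divides $8$. Then $c^2$ centralizes $K$, so $K\subseteq\langle c\rangle$. If $K$ has odd order, then the constituents are linear and $K$ is abelian. If $K$ is a nonabelian $2$-group, then $[K,K]\cap Z(K)$ is a nontrivial subgroup of $\langle c\rangle$ and so contains $z$, which is excluded. Therefore the Fitting subgroup of $H$ lies in $\langle c\rangle$.

We claim that the layer $L$ of $H$, that is, the product of its components, is trivial. Its center lies in $\langle c\rangle$ and does not contain $z$. It does not contain $t$ or $u$ either, since these elements are not in the commutator subgroups of their centralizers. So $L$ is a direct product of nonabelian simple groups.

Next, $25$ does not divide $|H|$. Otherwise $C_H(u)$ would contain $t$ and a group of order $25$, so it would project onto $\SL_2(5)$ and $z$ would lie in $[H,H]$. Thus a simple factor $T$ of $L$ has order dividing $2^{14}\cdot3^5\cdot5\cdot7$. By the list of simple groups in \cite{ATLAS}, $T$ is one of
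\[A_5,\ A_6,\ A_7,\ A_8,\ A_9,\ \mathrm{L}_2(7),\ \mathrm{L}_2(8),\ \mathrm{L}_3(4),\ \mathrm{U}_3(3),\ \mathrm{U}_4(2),\ \Sp_6(2).\]
Each has order divisible by $5$ or $7$, so no two factors are isomorphic and $T$ is normal in $H$. Each has an outer automorphism group of order prime to $5$. So if $5\nmid|T|$ then $u$ centralizes $T$, which is impossible because $z$ is the only involution in $C_W(u)$. Hence $u\in T$.

For the listed groups of order divisible by $5$, the faithful irreducible characters of degree dividing $8$ are these: one of degree $4$ for $A_5$, two Galois conjugates of degree $8$ for $A_6$, and one of degree $8$ for $A_9$. The case $A_6$ is excluded by the first paragraph. The character of $A_9$ has value $3$ on elements of order $5$, whereas $u$ has trace $-2$. So $T\cong A_5$. An automorphism of $A_5$ of order dividing $3$ that fixes $u$ is trivial, so $t$ centralizes $T$ and $T\subseteq\Sp_4(3)$. But a Klein four-group in $\Sp_4(3)$ splits the symplectic space into two planes, and therefore contains $z$. This contradiction proves the claim.

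Since $L=1$, the Fitting subgroup contains its own centralizer \cite[Ch.~9]{Isaacs}. It is therefore equal to $\langle c\rangle$.
\end{proof}

\begin{proposition}\label{e8-prop}
The group $W(\E_8)$ has no model.
\end{proposition}

\begin{proof}
By Lemma~\ref{15-lem} with $g=c^2$, we may assume that a model has an odd term $(H,\lambda)$ with $c\in H$. Lemma~\ref{e8-lem} gives $|H|\leq30\cdot|\Aut(\langle c\rangle)|=240$. Then $[W:H]\geq2903040>\Gamma_W(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Clearly (b) implies (a). Each irreducible factor of $W$ is a quotient of $W$, so (a) implies (c) by Corollary~\ref{quot-cor} and Propositions~\ref{f4-prop}, \ref{h4-prop}, \ref{e6-prop}, \ref{e7-prop}, and \ref{e8-prop}. If (c) holds, then each factor has a semiperfect model by \cite[Thm.~1.3]{MZ2} or Theorem~\ref{d-thm}. Products of perfect involutions of the factors are perfect, so the outer products of the terms of these models form a semiperfect model for $W$.
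\end{proof}

\appendix
\section{Proof of Lemma~\ref{tech-lem}}\label{app-sect}

We keep the notation of Section~\ref{e6-sect}. The characters
\[6_p,\quad20_p,\quad30_p,\quad15_q,\quad60_p,\quad60_s,\quad90_s,\quad10_s,\quad20_s\]
are those denoted $\phi_{6,1}$, $\phi_{20,2}$, $\phi_{30,3}$, $\phi_{15,4}$, $\phi_{60,5}$, $\phi_{60,8}$, $\phi_{90,8}$, $\phi_{10,9}$, $\phi_{20,10}$ when labeled by degree and $b$-invariant \cite{GP}. In particular $6_p=V$. The character table gives
\begin{equation}\label{id-eq}
\begin{aligned}
20_p&=S^2V-1,&30_p&=S^3V-V-20_p,&60_p&=V\cdot15_q-30_p,\\
20_s&=\Lambda^3V,&90_s&=V\cdot20_s-\Lambda^2V-\Lambda^4V,&60_s&=V\cdot10_s.
\end{aligned}
\end{equation}
So the restrictions of $V$, $10_s$, and $15_q$ to a subgroup determine all the others. We record the results for four maximal subgroups. For the first two, they can also be found in Alvis's tables \cite{Alvis}.

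\medskip\noindent\textbf{Restriction to $W(\D_5)$.} Labeling characters by unordered bipartitions, we have
\[V=\{5,\no\}+\{4,1\},\qquad10_s=\{22,1\},\qquad15_q=\{32,\no\}+\{3,2\}.\]
Multiplication by $\{4,1\}$ moves one box to the other partition in all possible ways. This gives
\begin{align*}
20_p&=\{5,\no\}+\{41,\no\}+\{4,1\}+\{3,2\},\\
20_s&=\{3,11\}+\{111,2\},\\
30_p&=\{4,1\}+\{3,2\}+\{31,1\},\\
60_p&=\{32,\no\}+\{22,1\}+\{3,2\}+\{31,1\}+\{21,2\},\\
60_s&=\{32,\no\}+\{221,\no\}+\{22,1\}+\{21,2\}+\{21,11\},\\
90_s&=\{3,11\}+\{111,2\}+\{31,1\}+\{211,1\}+\{21,2\}+\{21,11\},\\
\Psi&=\{41,\no\}+\{221,\no\}+\{21,11\}-\{3,11\}-\{111,2\}-\{31,1\}.
\end{align*}

\noindent\textbf{Restriction to $W(\A_5+\A_1)$.} Write $[\nu]^+$ and $[\nu]^-$ for $\chi^\nu\boxtimes1$ and $\chi^\nu\boxtimes\sgn$. Then
\[V=[51]^++[6]^-,\qquad10_s=[33]^++[222]^-,\qquad15_q=[6]^++[42]^++[33]^-.\]
Multiplication by $[6]+[51]$ removes a box and then adds one in all possible ways. This gives
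\begin{align*}
20_p&=[6]^++[51]^++[42]^++[51]^-,\\
20_s&=[3111]^++[411]^-,\\
30_p&=[51]^++[411]^++[33]^++[6]^-+[42]^-,\\
60_p&=[51]^++[42]^++[33]^++[321]^++[42]^-+[321]^-,\\
60_s&=[42]^++[321]^++[222]^++[33]^-+[321]^-+[2211]^-,\\
90_s&=[411]^++[321]^++[3111]^++[2211]^++[42]^-+[411]^-+[321]^-+[3111]^-,\\
\Psi&=[6]^++[42]^++[222]^++[51]^-+[33]^-+[2211]^-\\
&\qquad-[51]^+-[33]^+-[3111]^+-[6]^--[42]^--[411]^-.
\end{align*}

\noindent\textbf{Restriction to $P=S_3\wr S_3$.} Label characters by triples of partitions $(\alpha|\beta|\gamma)$, attached to the trivial, sign, and two-dimensional characters of $S_3$, and omit empty partitions. Then
\[V=(11||1),\qquad10_s=(111||)+(|111|)+(||111),\qquad15_q=(3||)+(2||1)+(||3).\]
The last two formulas are forced by the character values at $(a,1,1)$, $(a,a,1)$, $t$, $z$, and a reflection. These are $-2,4,1,-6,0$ for $10_s$ and $0,3,-3,7,5$ for $15_q$. From \eqref{id-eq},
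\begin{align*}
20_p&=(21||)+(2||1)+(1||2),\\
20_s&=(1|1|1)+(||3),\\
30_p&=(111||)+(11|1|)+(11||1)+(1||11)+(||111),\\
60_p&=(21||)+(11||1)+(1||2)+(1||11)+(|1|11)+(||21),\\
60_s&=(2||1)+(|2|1)+(1||2)+(|1|2)+(||3)+(||21),\\
90_s&=(11|1|)+(1|11|)+(1|1|1)+(1||2)+(1||11)+(|1|2)+(|1|11)+(||21)+(||111),\\
\Psi&=2(2||1)+(|2|1)+(1||2)+(|1|2)-2(11||1)-(1|1|1)-(1||11)-(|1|11).
\end{align*}

\noindent\textbf{Restriction to $F$.} Write the irreducible characters of $F/E=S_3\times S_3$ as $(b,b')$ with $b,b'\in\{1,\eps,2\}$, where $\eps$ is the sign character and the first factor is $W(\D_4)/E$. Let $X$ be the four-dimensional reflection character. Put $X_9=S^2X-1$, $X_6=\Lambda^2X$, and $X_{12}=X_6(1,2)$; these are irreducible. Restricting the formulas for $W(\D_5)$ further to $F\cap W(\D_5)=W(\B_4)$ determines
\[V=(1,2)+X,\qquad10_s=(2,\eps)+X(2,1),\qquad15_q=(2,1)+X_9+X(1,\eps).\]
We use the following relations from the character table of $W(\F_4)$:
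\begin{gather*}
\Lambda^3X=X(\eps,\eps),\qquad XX_6=X+X(\eps,\eps)+X(2,2),\qquad X_6(\eps,\eps)=X_6,\qquad X_6(2,1)=X_{12},\\
X_9(1,2)=X_9+X_9(1,\eps),\qquad X_9(2,1)=X_9+X_9(\eps,1).
\end{gather*}
The odd part of $90_s$ is $XX_{12}=X\bigl((1,2)+(\eps,2)+(2,1)+(2,\eps)+(2,2)\bigr)$. This contains every odd irreducible character of degree $8$ or $16$. The even parts are
\begin{align*}
20_p&:\ 1+(1,2)+X_9,&60_p&:\ (2,2)+X_9+X_9(1,\eps)+X_6(1,\eps),\\
20_s&:\ X_{12},&60_s&:\ (2,1)+(2,2)+X_9+X_9(\eps,1)+X_{12},\\
30_p&:\ (1,\eps)+X_9(1,\eps),&90_s&:\ X_9(1,\eps)+X_9(\eps,\eps)+X_6+X_6(1,\eps)+X_{12}.
\end{align*}
So the even part of $\Psi$ is $1+(2,1)+X_9+X_9(\eps,1)-X_9(1,\eps)-X_6(1,\eps)$.

\begin{proof}[Proof of Lemma~\ref{tech-lem}]
We read off the $R$-fixed vectors from the restrictions to $P$. By \eqref{R-eq}, the characters of $\langle a\rangle^3$ that are trivial on its intersection with $R$ have three equal components. So $(\alpha|\beta|\gamma)$ has no nonzero $R$-fixed vectors unless $|\gamma|\in\{0,3\}$. Considering $\sigma$ shows that $(21||)$ and $(||21)$ have none either. In each of $(||3)$ and $(||111)$ the fixed space is spanned by $x^{\otimes3}$ and $\bar x^{\otimes3}$, where $x$ and $\bar x$ are the eigenvectors of $a$. The involution $z$ acts on it by $1$ and $-1$, respectively. Since $(||111)$ occurs in both $30_p$ and $90_s$, part (a) follows.

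The same description shows that $6_p$, $20_p$, and $60_p$ have no nonzero $R$-fixed vectors. For $20_s$ and $60_s$ the fixed space has dimension two, and $z$ acts on it trivially, while $U/R$ fixes no nonzero vector. So both spaces afford the two-dimensional irreducible character of $\GL_2(3)/\{\pm1\}\cong S_4$. Their contributions to $\langle\pi,\Psi\rangle$ cancel, which proves (b).

For (c), note that $\langle\pi,\Psi\rangle=0$ if $H$ contains $[W,W]$. By (b) and Lemma~\ref{N-lem}, we may therefore assume that $H$ lies in one of the four subgroups $M$ treated above. Put $\varphi=\Ind_H^M(\lambda)$. By Frobenius reciprocity, $\varphi$ has no constituent in common with the restriction of $30_p+90_s$, and $\langle\pi,\Psi\rangle=\langle\varphi,\Psi|_M\rangle$.

For the first three subgroups, every irreducible character with a negative coefficient in $\Psi|_M$ occurs in $30_p$ or $90_s$. Hence $\langle\varphi,\Psi|_M\rangle\geq0$. For $M=F$, the odd part of $\varphi$ is monomial and has only constituents of degree $4$, so it is zero by Lemma~\ref{f4-lem}(b). The two even characters with negative coefficients in $\Psi|_F$ both occur in $90_s$, so the same conclusion holds.
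\end{proof}

\end{document}
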